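\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern, fullpage, amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tc}{\T^{\mathrm{c}}}
\newcommand{\Uc}{\U^{\mathrm{c}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Def}{Def}

\begin{document}

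\title{Duality pairs and definability without enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Bird and Williamson which relate duality pairs in compactly generated triangulated categories to phantom maps, pure closure properties, and definable subcategories. The main step is a direct construction of pure epimorphisms onto pure injective objects. It replaces the use of derivators and homotopy colimits, and so removes a hypothesis from the characterisation of dual definable categories. As an application, we show that a class in any compactly generated triangulated category is definable if and only if it is closed under products, pure subobjects and pure quotients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compactly generated triangulated category can be probed by mapping compact objects into it, and purity is the study of what these probes detect. The maps which escape detection are the phantom maps, while the classes cut out by maps between compact objects are the definable subcategories of Krause~\cite{krcoh}. These occur throughout algebra and topology, for example as the local objects of smashing localisations. Since a class seldom comes with a list of maps defining it, one would like to recognise definability from closure properties.

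For modules over a ring, the duality pairs of Holm and J{\o}rgensen~\cite{hj} produce such closure properties from the character dual; their relation to definable classes was studied by Mehdi and Prest~\cite{mp}. Bird and Williamson~\cite{bw} carried these ideas over to triangulated categories. They replace the character dual by a \emph{duality triple} $(\T,\U,Q)$, examples of which come from Brown--Comenetz duality and from derived categories of dg-categories. Their theory rests on three theorems, and the purpose of this paper is to prove all three directly from the definitions.

Let us state the results. The first two describe purity in terms of $Q$.

\begin{thm*}[\ref{phantom}, \ref{closure}]
In a duality triple $(\T,\U,Q)$, the phantom maps are exactly the maps killed by $Q$, and the pure triangles are exactly the triangles split by $Q$. The left hand class of any duality pair is closed under pure subobjects, pure quotients and pure extensions.
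\end{thm*}

The proof of the first statement in~\cite{bw} passes through a criterion of Christensen and Strickland~\cite{cs}, and we observe that this step can be omitted. The principal simplification concerns the third and deepest theorem. Here the triple is assumed compatible with a duality on compact objects, which assigns to each definable class $\D$ a dual definable class $\D^d$.

\begin{thm*}[\ref{main}]
On an Auslander--Gruson--Jensen duality triple, $(\D,\D^d)$ is a symmetric duality pair for every definable class $\D$. A symmetric duality pair has this form if and only if one of its classes is closed under coproducts, if and only if one of its classes is closed under products.
\end{thm*}

The difficulty is to show that a class with good closure properties is definable. In~\cite[6.8, 6.19]{bw} this is deduced from a theorem of Laking~\cite{laking}, whose proof builds reduced products as homotopy colimits and appeals to the theory of definable subcategories of module categories. Accordingly, $\T$ and $\U$ are there required to underlie strong and stable derivators. The version of Laking and Vit\'oria~\cite{lv} for algebraic categories depends on the same theorem.

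We avoid all of this by treating pure injective objects first. For these, one product and one triangle per compact object are enough to write down a pure epimorphism from an object of the class; see Lemma~\ref{key}. The general case follows because $X$ is a pure subobject of the pure injective object $Q^2X$. No enhancement is needed, and neither is any result about functor categories.

The same lemma has an application in which no duality is present.

\begin{thm*}[\ref{general}]
A class in a compactly generated triangulated category is definable if and only if it is closed under products, pure subobjects and pure quotients.
\end{thm*}

To our knowledge this was previously available only in the presence of an enhancement, which is how it is stated in the recent papers~\cite[\S3]{cg} and~\cite[\S1.5]{hhl}. The sources of the individual ideas are recorded as they arise.

\section{Phantom maps and duality triples}

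In this section we fix terminology and prove the characterisation of phantom maps. Throughout, $\T$ and $\U$ are compactly generated triangulated categories. We use the standard facts that $\T$ has products and that its compact objects form an essentially small triangulated subcategory~\cite{neeman}; we write $\Tc$ for a skeleton of this subcategory. Classes of objects are closed under isomorphism, and the empty family is allowed in products and coproducts.

A map $f$ is \emph{phantom}, a \emph{pure monomorphism}, or a \emph{pure epimorphism} if $\Hom(C,f)$ is respectively zero, injective, or surjective for every compact $C$. In a triangle
\begin{equation}\label{triangle}
X\longrightarrow Y\longrightarrow Z\xrightarrow{\ h\ }\Sigma X,
\end{equation}
the long exact sequence shows that the first map is a pure monomorphism if and only if the second is a pure epimorphism, if and only if $h$ is phantom. The triangle is then called \emph{pure}; we call $X$ a \emph{pure subobject} and $Z$ a \emph{pure quotient} of $Y$, and $Y$ a \emph{pure extension} of $Z$ by $X$. An object $E$ is \emph{pure injective} if every pure monomorphism out of $E$ splits. Since~\eqref{triangle} splits exactly when $h=0$, this says that every phantom map into $E$ is zero.

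For compact $C$, the functor $\Hom(C,-)$ preserves products and coproducts. Hence a product of pure monomorphisms is a pure monomorphism, and so is the canonical map $\bigoplus_j X_j\to\prod_j X_j$.

\begin{defn}[{\cite[3.4]{bw}}]
A \emph{duality triple} $(\T,\U,Q)$ is given by exact functors $\T^\op\to\U$ and $\U^\op\to\T$, both written $Q$, subject to the following conditions on objects of either category:
\begin{enumerate}
\item[(Q1)] every $QX$ is pure injective;
\item[(Q2)] there are pure monomorphisms $i_X\colon X\to Q^2X$, natural in $X$;
\item[(Q3)] $Q(i_X)\circ i_{QX}=\mathrm{id}_{QX}$;
\item[(Q4)] $Q(\bigoplus_j X_j)\simeq\prod_j QX_j$.
\end{enumerate}
\end{defn}

The definition is symmetric in $\T$ and $\U$, so each result below also holds with their roles exchanged.

\begin{thm}[{\cite[3.6]{bw}}]\label{phantom}
Let $(\T,\U,Q)$ be a duality triple. A map $f\colon X\to Y$ in $\T$ is phantom if and only if $Qf=0$. A triangle in $\T$ is pure if and only if its image under $Q$ splits.
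\end{thm}

\begin{proof}
If $f$ is phantom then so is $i_Yf$, which therefore vanishes by (Q1). By (Q3), we get $Qf=Q(i_Yf)\circ i_{QY}=0$. If $Qf=0$ then $i_Yf=Q^2f\circ i_X=0$. As $\Hom(C,i_Y)$ is injective for compact $C$, this gives $\Hom(C,f)=0$. Finally, the triangle~\eqref{triangle} is pure when $h$ is phantom, and its image splits when $Qh=0$; these conditions have just been shown to be equivalent.
\end{proof}

\begin{rem}
The two identities in this proof are taken from~\cite{bw}. The only change is that we cancel $i_Y$ directly, in place of the appeal to~\cite[4.12]{cs} in~\cite[3.7]{bw}. For the derived category of a ring, the theorem is due independently to Angeleri H\"ugel and Hrbek~\cite[2.6]{ah}.
\end{rem}

\section{Closure properties of duality pairs}

We next derive the closure properties that we shall need. The two arguments in this section are those of~\cite[3.1]{hj} and~\cite[4.3, 4.7]{bw}, and are included so that the proof of Theorem~\ref{main} is complete. Fix a duality triple $(\T,\U,Q)$.

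\begin{defn}
Classes $\A\subseteq\T$ and $\B\subseteq\U$ form a \emph{duality pair} $(\A,\B)$ if $\A=\{X\in\T: QX\in\B\}$ and $\B$ is closed under finite coproducts and retracts. The pair is \emph{symmetric} if $(\B,\A)$ is a duality pair as well.
\end{defn}

\begin{thm}\label{closure}
For any duality pair $(\A,\B)$, the class $\A$ is closed under pure subobjects, pure quotients and pure extensions.
\end{thm}

\begin{proof}
If~\eqref{triangle} is pure then $QY\simeq QX\oplus QZ$ by Theorem~\ref{phantom}. So $QY$ lies in $\B$ exactly when $QX$ and $QZ$ do; that is, $Y$ lies in $\A$ exactly when $X$ and $Z$ do.
\end{proof}

\begin{lem}\label{cycle}
Let $(\A,\B)$ be a symmetric duality pair. If one of the two classes is closed under products or under coproducts, then both classes are closed under both.
\end{lem}

\begin{proof}
Both classes are closed under pure subobjects by Theorem~\ref{closure}. Thus if $\A$ is closed under products, the pure monomorphism $\bigoplus_j A_j\to\prod_j A_j$ shows that it is closed under coproducts. If $\A$ is closed under coproducts and $B_j\in\B$, then the pure monomorphism
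\[
\textstyle\prod_j B_j\longrightarrow\prod_j Q^2B_j\simeq Q\big(\bigoplus_j QB_j\big)
\]
has its target in $\B$, so $\B$ is closed under products. Exchanging $\A$ and $\B$ completes a cycle of four implications.
\end{proof}

\section{Duality pairs and definable classes}

In this section we prove the main theorem. We begin with the lemma which contains its substance, and then bring in the duality.

\subsection{Pure injective objects in a definable closure}

\begin{defn}
A class $\D\subseteq\T$ is \emph{definable} if, for some set $\Phi$ of maps in $\Tc$, it consists of the objects $X$ such that $\Hom(f,X)$ is surjective for all $f\in\Phi$.
\end{defn}

Given a triangle $C_0\xrightarrow{g}C_1\xrightarrow{f}C_2\xrightarrow{h}\Sigma C_0$ of compact objects, $\Hom(f,X)$ is surjective if and only if $\Hom(g,X)=0$, and is injective if and only if $\Hom(h,X)=0$. Any map in $\Tc$ can be placed in any of the three positions. We therefore obtain the same definable classes if `surjective' is replaced by `zero' or by `injective'. The form with `zero' makes it plain that definable classes are closed under products, coproducts, pure subobjects and pure quotients, and in particular under retracts.

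For a class $\A\subseteq\T$, let $\Ann(\A)$ be the set of maps $g$ in $\Tc$ with $\Hom(g,A)=0$ for all $A\in\A$, and put
\[
\Def(\A)=\{X\in\T:\Hom(g,X)=0\text{ for all }g\in\Ann(\A)\}.
\]
This is a definable class containing $\A$.

\begin{lem}\label{key}
Let $\A\subseteq\T$ be closed under products, coproducts and pure quotients. Then every pure injective object $E$ of $\Def(\A)$ belongs to $\A$.
\end{lem}

\begin{proof}
Fix $C\in\Tc$. For each map $g\colon C'\to C$ in $\Tc$ which is not in $\Ann(\A)$, choose $a_g\colon C\to A_g$ with $A_g\in\A$ and $a_gg\neq0$. These are the components of a map $a\colon C\to A_C:=\prod_g A_g$. By construction $A_C\in\A$, and $ag=0$ implies $g\in\Ann(\A)$. Form a triangle
\[
F\xrightarrow{\ u\ }C\xrightarrow{\ a\ }A_C\longrightarrow\Sigma F.
\]

Let $x\colon C\to E$ be any map. For every $t\colon C'\to F$ with $C'\in\Tc$ we have $aut=0$, so $ut\in\Ann(\A)$, and hence $xut=0$ because $E\in\Def(\A)$. Thus $xu$ is phantom, and so is zero because $E$ is pure injective. It follows that $x$ factors through $a$.

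Choose such a factorisation for each $C\in\Tc$ and each $x\colon C\to E$. Together they give a map $\bigoplus_{(C,x)}A_C\to E$ through which every map from a compact object to $E$ factors. This is a pure epimorphism with source in $\A$, so $E\in\A$.
\end{proof}

\begin{rem}
Both steps have ancestors in module theory. Forming a product of witnesses is the usual way to approximate a finitely presented object by a class closed under products; compare~\cite[\S4]{cb}. The factorisation of $x$ is a triangulated form of the fact that maps into a pure injective module can be extended whenever they preserve pp-types; see~\cite[Chapter 4]{psl}.
\end{rem}

\subsection{Dual definable classes}

Write $(-)^+=\Hom_{\mathbb{Z}}(-,\mathbb{Q}/\mathbb{Z})$.

\begin{defn}[{\cite[6.9]{bw}}]
An \emph{Auslander--Gruson--Jensen duality triple} $(\T,\U,Q,D)$ is a duality triple equipped with mutually quasi-inverse equivalences $(\Tc)^\op\to\Uc$ and $(\Uc)^\op\to\Tc$, both written $D$, and with isomorphisms
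\begin{equation}\label{agj}
\Hom_\T(C,X)^+\simeq\Hom_\U(DC,QX),\qquad \Hom_\U(K,Y)^+\simeq\Hom_\T(DK,QY),
\end{equation}
natural in $C\in\Tc$, $X\in\T$, $K\in\Uc$ and $Y\in\U$.
\end{defn}

For a definable class $\D\subseteq\T$, let $\Phi_\D$ be the set of all maps $f$ in $\Tc$ such that $\Hom(f,X)$ is surjective for every $X\in\D$. Then $\Phi_\D$ defines $\D$, and the \emph{dual definable class} is
\begin{equation}\label{dual}
\D^d=\{Y\in\U:\Hom(Df,Y)\text{ is injective for all }f\in\Phi_\D\}.
\end{equation}

\begin{rem}
Let us check that this agrees with~\cite[(6.15)]{bw}. There $\D^d$ is the common kernel of the functors $\delta F$, where $F$ runs over the finitely presented functors vanishing on $\D$, and $(\delta F)(K)=\Hom(F,\Hom_\T(DK,-))$ for $K\in\Uc$. Finitely presented functors are evaluated on arbitrary objects by means of a presentation. The functors $F$ in question are the $\Coker\Hom(f,-)$ with $f\in\Phi_\D$, and the Yoneda lemma gives
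\[
(\delta F)(K)\simeq\Ker\Hom_\T(DK,f)\simeq\Ker\Hom_\U(Df,K).
\]
Completing $Df$ to a triangle yields a presentation of $\Ker\Hom_\U(Df,-)$ which is valid on all of $\U$. So $\delta F$ vanishes on $Y$ exactly when $\Hom(Df,Y)$ is injective, as in~\eqref{dual}.
\end{rem}

We can now prove~\cite[6.17, 6.19]{bw}, with no assumption that $\T$ or $\U$ comes from a derivator.

\begin{thm}\label{main}
Let $(\T,\U,Q,D)$ be an Auslander--Gruson--Jensen duality triple. If $\D\subseteq\T$ is definable, then $(\D,\D^d)$ is a symmetric duality pair of definable classes. Moreover, for any symmetric duality pair $(\A,\B)$ the following are equivalent:
\begin{enumerate}
\item one of $\A$ and $\B$ is closed under coproducts;
\item one of $\A$ and $\B$ is closed under products;
\item $\A$ is definable and $\B=\A^d$;
\item $\B$ is definable and $\A=\B^d$.
\end{enumerate}
\end{thm}

\begin{proof}
The class $\D^d$ is definable by~\eqref{dual}, so both $\D$ and $\D^d$ are closed under finite coproducts and retracts. For a map $f$ in $\Tc$, the isomorphisms~\eqref{agj} and $D^2\simeq\mathrm{id}$ identify $\Hom(f,X)^+$ with $\Hom(Df,QX)$, and $\Hom(Df,Y)^+$ with $\Hom(f,QY)$. A map of abelian groups is surjective (resp., injective) exactly when its character dual is injective (resp., surjective). Letting $f$ run over $\Phi_\D$, we obtain
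\begin{equation}\label{swap}
X\in\D\iff QX\in\D^d,\qquad Y\in\D^d\iff QY\in\D.
\end{equation}
This proves the first claim.

Conditions (1) and (2) are equivalent by Lemma~\ref{cycle}, and each of (3) and (4) implies (2). Assume (2). By Lemma~\ref{cycle} and Theorem~\ref{closure}, the class $\A$ is closed under products, coproducts, pure subobjects and pure quotients. Let $X\in\Def(\A)$. Applying~\eqref{swap} to $\Def(\A)$ shows that $Q^2X\in\Def(\A)$. This object is pure injective, so it lies in $\A$ by Lemma~\ref{key}, and hence so does its pure subobject $X$. Therefore $\A=\Def(\A)$ is definable. Since the pair is symmetric, \eqref{swap} now gives $\B=\{Y:QY\in\A\}=\A^d$. This proves (3), and exchanging $\T$ and $\U$ proves (4).
\end{proof}

\begin{rem}
Dualising the defining maps to obtain~\eqref{swap} is the method of~\cite[6.17]{bw}. It also appears in~\cite{ah} for derived categories of rings, and in~\cite[Lemma 1.16]{hhl} for tensor-triangulated categories. What is different here is the proof that (2) implies (3).
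\end{rem}

\section{Application to categories without a duality}

In this section, which is not needed for the results above, we replace $X\to Q^2X$ by a pure injective envelope. We use the following result of Krause~\cite[\S1]{krsmash}: every $X\in\T$ admits a map $\iota\colon X\to E$, with $E$ pure injective, such that $\Hom(-,\iota)|_{\Tc}$ is an injective envelope in the category of additive functors $(\Tc)^\op\to\mathbf{Ab}$. In particular, $\iota$ is a pure monomorphism which is \emph{essential}: for each non-zero $e\colon C\to E$ with $C$ compact, there are a compact $C_0$ and maps $t\colon C_0\to C$ and $x\colon C_0\to X$ with $\iota x=et\neq0$.

\begin{thm}\label{general}
Let $\T$ be any compactly generated triangulated category. A class $\A\subseteq\T$ is definable if and only if it is closed under products, pure subobjects and pure quotients.
\end{thm}

\begin{proof}
We have seen that definable classes have these properties. Conversely, suppose that $\A$ has them. It is then closed under coproducts too, as these are pure subobjects of products. Let $X\in\Def(\A)$ and take $\iota\colon X\to E$ as above. It suffices to show that $E\in\Def(\A)$, for then $E\in\A$ by Lemma~\ref{key}, and so $X\in\A$.

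If not, there are $g\colon C\to C'$ in $\Ann(\A)$ and $e\colon C'\to E$ with $eg\neq0$. As $\iota$ is essential, we have $\iota x=egt\neq0$ for some $t\colon C_0\to C$ and $x\colon C_0\to X$ with $C_0$ compact. Form a triangle $K\xrightarrow{k}C_0\xrightarrow{gt}C'\to\Sigma K$. Then $K$ is compact and $\iota xk=egtk=0$, so $xk=0$. Hence $x=x'gt$ for some $x'\colon C'\to X$. But $x'g=0$ since $X\in\Def(\A)$, which contradicts $\iota x\neq0$.
\end{proof}

The second paragraph is a direct proof of the known fact that definable classes are closed under pure injective envelopes~\cite[Corollary 4.4]{amv}. Recall that $\A$ is \emph{preenveloping} if each object has a map to an object of $\A$ through which all such maps factor.

\begin{cor}
Let $(\A,\B)$ be a duality pair, not necessarily symmetric, on any duality triple. If $\A$ is closed under products, then it is definable and preenveloping.
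\end{cor}

\begin{proof}
Theorems~\ref{closure} and~\ref{general} show that $\A$ is definable. Every definable class in a compactly generated triangulated category is preenveloping by~\cite[Proposition 4.5]{amv}.
\end{proof}

\begin{rem}
Three statements on approximations in algebraic categories are appended to Theorem~\ref{closure} in~\cite[4.3]{bw}, where they are quoted from~\cite{lv}. The corollary gives the one about preenvelopes without assuming that $\T$ is algebraic. The other two follow from Theorem~\ref{closure}, just as in~\cite{bw}, by this result of~\cite{lv}: if $\T$ is algebraic, a class closed under coproducts and pure quotients is precovering, and is a torsion class if it is also closed under extensions. We do not offer a new proof of that result.
\end{rem}

\end{document}
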